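\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand\Q{\mathbb Q}\newcommand\R{\mathbb R}\newcommand\C{\mathbb C}
\newcommand\cO{\mathcal O}\newcommand\cM{\mathcal M}
\newcommand\cE{\mathcal E}\newcommand\cH{\mathcal H}
\newcommand\p{\mathfrak p}\newcommand\fN{\mathfrak N}
\newcommand\fb{\mathfrak b}\newcommand\fd{\mathfrak d}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\disc}{disc}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

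\begin{document}

\title[Almost totally complex points of infinite order]{Almost totally complex points of infinite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an elliptic $F_0$-curve over a totally real quadratic extension $F$ of $F_0$, and let $M/F$ be almost totally complex. Granting Darmon's conjectures on ATR points, Guitart, Rotger and Zhao construct a point $P_M\in E(M)$ and state that it has infinite order exactly when $L'(E/M,1)\ne0$. This note gives a short proof, by Hilbert symbols and the multiplication of two ideals, that $P_M$ has infinite order exactly when $L'(E/F,\chi_M,1)\neq0$. Their sufficient condition follows in all cases, and their equivalence follows whenever $L(E/F,1)\ne0$. An explicit example shows that this proviso cannot be dropped unless the conjectures themselves fail.
\end{abstract}

\maketitle

\tableofcontents

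\section{Introduction}

Let $E$ be a modular elliptic curve over a totally real field $F$, and let $M/F$ be a quadratic extension with character $\chi_M$. When $L(E/M,s)$ has a simple zero at $s=1$, the conjecture of Birch and Swinnerton-Dyer calls for a point of infinite order in $E(M)$. If $M$ is not a CM field, the theory of complex multiplication does not directly supply one.

Suppose however that $F$ is quadratic over a subfield $F_0$ and that $E$ is isogenous to its conjugate. The Galois closure of $M/F_0$ then contains another quadratic extension $K/F_0$, and one may look for points over class fields of $K$ instead. This has been done in the following settings.

\begin{enumerate}
\item[a)] For $F_0=\Q$ and $K$ imaginary, Darmon, Rotger and Zhao \cite{DRZ} introduced the method, using Heegner points on $X_1(N)$. Guitart and Masdeu \cite{GM} extended the construction to Shimura curves.
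\item[b)] For $F_0$ of narrow class number $1$, Guitart, Rotger and Zhao \cite{GRZ} take $M$ \emph{almost totally complex} (ATC), meaning that it has exactly two real places. Then $K$ is \emph{almost totally real} (ATR), meaning that it has exactly one complex place. Darmon's conjectural points \cite[Ch.~8]{Da} lead to a point $P_M\in E(M)$.
\end{enumerate}

The main theorem of \cite{GRZ} is Theorem 3.9, in the numbering of the arXiv version, which we follow throughout. It assumes Darmon's conjectures for $K/F_0$, and that $L(E/F,s)$ and $L(E/M,s)$ have signs $+1$ and $-1$. It asserts that
\begin{equation}\label{printed}
P_M\text{ has infinite order}\iff L'(E/M,1)\ne0 .
\end{equation}
In the same setting we prove in Theorem \ref{main} that
\begin{equation}\label{exact}
P_M\text{ has infinite order}\iff L'(E/F,\chi_M,1)\ne0 .
\end{equation}
Since $L'(E/M,1)=L(E/F,1)L'(E/F,\chi_M,1)$, this settles \eqref{printed} as follows.

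\begin{itemize}
\item The implication $\Leftarrow$, which is the one argued in \cite{GRZ}, always holds.
\item The implication $\Rightarrow$ holds if $L(E/F,1)\neq0$.
\item We do not prove $\Rightarrow$ when $L(E/F,1)=0$, because the statement needs correction there. In the example of \S\ref{sec:example} it could only be true if Darmon's conjectures were false.
\end{itemize}

The proof rests on two observations. First, the auxiliary quadratic extension $L/K$ in the construction is generated by the square root of an explicit element $\lambda$. Its character is therefore the Hilbert symbol $(\lambda,\cdot)$, and the analysis of ramification in \cite{GRZ} reduces to one short lemma. Second, $P_M$ has the form $Q+\overline Q$, and $Q$ is already real up to torsion, because complex conjugation merely permutes the Darmon points of which $Q$ is the sum. This excludes a cancellation that the original argument leaves open; see \S\ref{sec:comparison}.

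The dihedral configuration of fields and the identity of $L$-functions that comes with it are due to \cite{DRZ}, and are used here as in \cite{GRZ}. The relation between discriminants in Lemma \ref{sign} appears for $F_0=\Q$ in \cite[\S3]{GM}. Comparing complex conjugation with the Fricke involution is a classical device for Heegner points \cite{Gr}, and Proposition \ref{dagger} is modelled on the Fricke invariance of genus characters in \cite[Ch.~I]{GKZ}. For a related sign computation over real quadratic fields see \cite{LMH}.

\section{Darmon points on the restriction of scalars}

We recall the setting of \cite[\S\S2, 3.1]{GRZ}. All number fields lie in $\C$, and a bar denotes complex conjugation.

\subsection{The curve and its modular form}\label{sec:curve}

Let $F_0$ be totally real of narrow class number $1$, with ring of integers $R_0$ and real places $v_1,\dots,v_r$, where $v_1$ is the inclusion. Let $F/F_0$ be a totally real quadratic extension. Let $E/F$ be an elliptic curve without complex multiplication which is $F$-isogenous to its conjugate $E'$. Put $A=\Res_{F/F_0}E$, and let $\pi\colon A_F\to E$ be the projection.

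As in \cite{GRZ}, we assume that $\Q\otimes\End_{F_0}(A)$ is imaginary quadratic, and that $A$ is attached to a Hilbert newform $f_0$ of parallel weight $2$ with this field of coefficients. The level $N$ of $f_0$ is odd and square-free, and equals the conductor of its nebentypus $\psi$. Write $\rho$ for an $\ell$-adic representation attached to $f_0$, and put $V=\overline\Q_\ell\otimes V_\ell(E)$.

\begin{lemma}\label{psi}
The restriction of $\rho$ to $G_F$ is $V$, and $\psi$ is the quadratic character of $F/F_0$.
\end{lemma}

\begin{proof}
The representation $\rho$ is a two-dimensional summand of $\overline\Q_\ell\otimes V_\ell(A)$, whose restriction to $G_F$ is $V\oplus V$. As $E$ has no complex multiplication, $V$ is irreducible, so $\rho|_{G_F}\simeq V$. Taking determinants shows that $\psi$ is trivial on $G_F$. Finally $\psi\ne1$, since a newform with trivial nebentypus has real eigenvalues.
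\end{proof}

Thus $N$ is the discriminant of $F/F_0$, and $N\neq(1)$ because the narrow class number is $1$. We also write $N$ for the discriminant of an $R_0$-basis of the integers of $F$. It is totally positive, and $F=F_0(\sqrt N)$. We let $\psi_N$ be the character of $(R_0/N)^\times$ given by $\psi$. It is the product of the Legendre symbols at the primes $p\mid N$, and is trivial on $R_0^\times$ because $F$ is totally real.

\subsection{Optimal embeddings}

Let $\cO\subset \mathrm M_2(R_0)$ be the order of matrices with lower left entry divisible by $N$, and let $\eta\colon\cO\to R_0/N$ be the upper left entry. Let $\Gamma_0\subset\cO^\times$ be the group of elements of totally positive determinant. Let $\Gamma_\psi\subset\Gamma_0$ be the kernel of $\psi_N\eta$, and let $\Gamma_1\subset\Gamma_\psi$ consist of the matrices congruent to $\smat1*01$ modulo $N$.

Let $K/F_0$ be a quadratic ATR extension, complex at $v_1$, with ring of integers $R_K$. Let $\fN\subset R_K$ be an ideal of norm $N$; the primes of $N$ may split or ramify in $K$. For an ideal $c\subseteq R_0$ prime to $N$, put $R_c=R_0+cR_K$ and $\fN_c=\fN\cap R_c$.

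Denote by $\cE$ the set of \emph{normalized optimal embeddings}. These are the $F_0$-algebra maps $\varphi\colon K\to\mathrm M_2(F_0)$ such that
\begin{itemize}
\item $\varphi^{-1}(\cO)=R_c$ and $\ker(\eta\varphi)=\fN_c$;
\item at $v_1$ one has $\varphi(k)\binom{z}{1}=k\binom z1$ for all $k\in K$, for some $z$ in the upper half plane $\cH$.
\end{itemize}
The finite id\`eles $x\in\hat K^\times$ act on the finite set $\cE/\Gamma_\psi$ of conjugacy classes by $x\star\varphi=\gamma^{-1}\varphi\gamma$. Here $\gamma\in\GL_2(F_0)$ is any matrix of totally positive determinant such that
\begin{equation}\label{star}
\varphi(x)^{-1}\gamma\in\hat\cO^\times,\qquad \psi_N\eta\bigl(\varphi(x)^{-1}\gamma\bigr)=1 .
\end{equation}
Let $H/K$ be the narrow class field attached to
\[
U=\{u\in\hat R_c^\times:\ \psi_N(u\bmod\fN)=1\},
\]
where $R_K/\fN$ is identified with $R_0/N$.

\subsection{Darmon points}\label{sec:points}

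The group $\GL_2(F_0)$ acts on $\cH^r$, through $\bar\tau_j$ in those coordinates where the determinant is negative. For $\epsilon=(\epsilon_2,\dots,\epsilon_r)\in\{\pm1\}^{r-1}$ choose a unit $u_\epsilon$ with signs $(1,\epsilon_2,\dots,\epsilon_r)$. Put $\gamma_\epsilon=\diag(u_\epsilon,1)$ and $\beta(\epsilon)=\epsilon_2\cdots\epsilon_r$. A cusp form $h$ of parallel weight $2$ on $\Gamma_\psi$ gives the differential forms
\[
\omega_h=(2\pi i)^rh\,d\tau_1\cdots d\tau_r,\qquad
\omega_h^\beta=\disc(F_0)^{-1/2}\sum_\epsilon\beta(\epsilon)\,\gamma_\epsilon^*\omega_h .
\]

Let $\varphi\in\cE$. For $j\ge2$, the two real places of $K$ above $v_j$, taken in a fixed order, determine two eigenlines of $\varphi(K)$, hence an oriented geodesic in $\cH$. The product of $\{z\}$ with these geodesics, modulo its stabilizer, is an $(r-1)$-cycle $T_\varphi$ on the Hilbert modular variety of level $\Gamma_1$. Some multiple $eT_\varphi$ bounds a chain $\tilde T$. (If $r=1$ one first subtracts a cusp. By the Manin--Drinfeld theorem its choice only affects torsion.)

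The \emph{Darmon point} $P_\varphi\in A(\C)$ is obtained by integrating $\omega^\beta_{f_0}$ and $\omega^\beta_{\bar f_0}$ over $\tilde T$, applying the uniformization of $A(\C)$ predicted by Oda's period conjecture, and dividing by $e$. Since both forms have nebentypus $\psi$, we have modulo torsion
\begin{equation}\label{diamond}
P_{\gamma^{-1}\varphi\gamma}=\psi_N\eta(\gamma)\,P_\varphi\qquad(\gamma\in\Gamma_0).
\end{equation}

A uniformization can be composed with any non-zero element of $\End_{F_0}(A)$, so the definition includes a choice. We make the one used in \cite[\S\S3.1, 3.3]{GRZ} to compute $P_M$, in which $E$ is the factor of $A$ fixed by the Fricke involution $W\colon\tau\mapsto-1/N\tau$. Explicitly, $Wf_0=w\bar f_0$ with $|w|=1$. So the $W$-invariant form $f_0+w\bar f_0$ has a non-zero multiple $g$ with real Fourier coefficients; in \cite{GRZ} one divides by $1+w$. Then, modulo torsion,
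\begin{equation}\label{unif}
\pi(P_\varphi)=\xi\Bigl(\frac1{e\,\Omega}\int_{\tilde T}\omega_g^\beta\Bigr).
\end{equation}
Here $\xi$ is the Weierstrass parametrization of $E$ over $\R$, and $\Omega=\Omega_2^-\cdots\Omega_r^-$ is a product of $r-1$ purely imaginary periods.

We need the following part of \cite[Conjecture 2.14]{GRZ}, where $H$ is written $L^\beta_\varphi$. As in that paper, it presupposes the period conjecture used to define the points.

\begin{conjecture}\label{conj}
For every $\varphi\in\cE$:
\begin{enumerate}
\item $P_\varphi\in A(H)$;
\item for a character $\chi$ of $\Gal(H/K)$, the element $P_\chi=\sum_\sigma\chi(\sigma)^{-1}\sigma(P_\varphi)$ of $A(H)\otimes\C$ is non-zero if and only if $L'(f_0/K,\chi,1)\ne0$;
\item $\rec(x)P_\varphi=P_{x\star\varphi}$ modulo torsion for $x\in\hat K^\times$, where $\rec$ is the Artin map.
\end{enumerate}
\end{conjecture}

\section{Almost totally complex points}

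\subsection{Construction of the point}

Let $M=F(\sqrt\alpha)\subset\R$ be an ATC extension of $F$. Write $\alpha=\alpha_0+\alpha_1\sqrt N$ and $\alpha'=\alpha_0-\alpha_1\sqrt N$ with $\alpha_0,\alpha_1\in F_0$. After multiplying $\alpha$ by a square we may assume that
\begin{equation}\label{alpha}
\alpha_0\text{ is integral and $\alpha_1$ is a unit at every }p\mid N .
\end{equation}
Indeed, by weak approximation it suffices to arrange this locally, where $\sqrt N$ is a uniformizer. First make the valuation of $\alpha$ equal to $0$ or $1$. If $\alpha_1$ is not yet a unit then $\alpha_0$ is, and we multiply by $(1+\sqrt N)^2$.

Put
\[
\delta=\sqrt\alpha\sqrt{\alpha'},\quad K=F_0(\delta),\quad
\lambda=(\sqrt\alpha+\sqrt{\alpha'})^2=2(\alpha_0+\delta),\quad L=K(\sqrt\lambda).
\]
Since $\alpha\alpha'$ is negative only at $v_1$, the field $K$ is ATR. We have
\[
\lambda\bar\lambda=4\alpha_1^2N,\qquad\lambda-\bar\lambda=4\delta .
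\]
The field $\cM=F(\sqrt\alpha,\sqrt{\alpha'})=FL$ is dihedral of degree $8$ over $F_0$, and $\cM\cap\R=M$. From now on $\chi$ denotes the character of $L/K$. Neither $M$ nor $L$ is normal over $F_0$, so $\chi_M$ and $\chi$ both induce the unique irreducible two-dimensional representation of $\Gal(\cM/F_0)$:
\begin{equation}\label{ind}
\Ind_F^{F_0}\chi_M\simeq\Ind_K^{F_0}\chi .
\end{equation}

For a prime $p$ of $F_0$ let $(\ ,\ )_p$ be the Hilbert symbol of $F_{0,p}$. Let $(\ ,\ )_{K_p}$ be the product of the Hilbert symbols of $K$ at the primes above $p$. The component of $\chi$ on $K_p^\times=(K\otimes F_{0,p})^\times$ is $\chi_p=(\lambda,\cdot)_{K_p}$. We use the standard properties of these symbols \cite[Ch.~XIV]{Se}. In particular, the projection formula gives
\begin{equation}\label{proj}
\chi_p(t)=(\lambda\bar\lambda,t)_p=(N,t)_p\qquad(t\in F_{0,p}^\times).
\end{equation}

\begin{lemma}\label{conductor}
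The conductor of $\chi$ is $c\fN$, where $c\subseteq R_0$ is prime to $N$, and $\fN$ has norm $N$ and is generated by $\lambda$ locally at each $p\mid N$. For $u\in\hat R_c^\times$ one has $\chi(u)=\psi_N(u\bmod\fN)$. In particular $L\subseteq H$.
\end{lemma}

\begin{proof}
Let $p\mid N$. By \eqref{alpha}, $\lambda$ is integral at $p$ and its norm has valuation $1$. So it generates locally a prime $\p$ of norm $p$. As $p$ is odd, $(\lambda,u)_{K_p}$ is the Legendre symbol of $u$ modulo $\p$ for every unit $u$.

Let $p\nmid N$. By \eqref{proj}, $\chi_p$ is trivial on $R_{0,p}^\times$. Hence $\chi_p(\bar u)=\chi_p(u)$ for units $u$, and the conductor of $\chi_p$ is stable under conjugation. It is therefore a power of $p$, unless $pR_K=\p^2$ and it equals $\p^{2k+1}$. This last case cannot occur, since a unit congruent to $1$ modulo $\p^{2k}$ is congruent modulo $\p^{2k+1}$ to an element of $R_{0,p}^\times$. Thus the conductor is $c\fN$. Every unit of $R_{c,p}$ is congruent modulo $cR_{K,p}$ to an element of $R_{0,p}^\times$, so $\chi_p$ is trivial on $R_{c,p}^\times$.
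\end{proof}

Fix this $c$ and $\fN$, and choose $\varphi_0\in\cE$. Granting Conjecture \ref{conj}, the point of \cite{GRZ} is defined by
\[
P=\Tr_{H/L}(P_{\varphi_0})\in A(L),\qquad P_M=\pi(P+\overline P).
\]

\subsection{Complex conjugation}\label{sec:conj}

Let $J=\smat01N0$. For $\varphi\in\cE$ define
\[
\varphi^\dagger(k)=J\varphi(\bar k)J^{-1}.
\]
Each of the two operations, conjugating by $J$ and replacing $k$ by $\bar k$, reverses both normalizations. Also $J$ normalizes $\cO$, $\Gamma_\psi$ and $\Gamma_1$, and $J^2=N$. So $\dagger$ is an involution of $\cE$ and of $\cE/\Gamma_\psi$.

\begin{lemma}\label{bar}
Modulo torsion, $\overline{\pi(P_\varphi)}=\pi(P_{\varphi^\dagger})$.
\end{lemma}

\begin{proof}
The matrix $J$ acts as the composite of $W$ and $\tau\mapsto-\bar\tau$. Since $g$ is $W$-invariant with real coefficients, $J^*\omega_g=\overline{\omega_g}$. Since $J^{-1}\gamma_\epsilon J=\diag(1,u_\epsilon)\in\Gamma_\psi\gamma_\epsilon$, also $J^*\omega_g^\beta=\overline{\omega_g^\beta}$. Replacing $k$ by $\bar k$ reverses each of the $r-1$ geodesics, so $JT_\varphi=(-1)^{r-1}T_{\varphi^\dagger}$. As $\overline\Omega=(-1)^{r-1}\Omega$ and $\xi$ commutes with conjugation, the two signs cancel in \eqref{unif}.
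\end{proof}

It remains to locate $\varphi^\dagger$ in the orbit of $\varphi$. This requires one value of $\chi$.

\begin{lemma}\label{sign}
Suppose that $R_c=R_0[\theta]$ with $\theta\in\fN$. Let $\nu\in\hat K^\times$ generate the $R_c$-ideal $\overline\fN_c$, with $\nu_\p=\bar\theta$ for all $\p\mid\fN$. Then $\chi(\nu)=1$.
\end{lemma}

\begin{proof}
Put $m=(\theta-\bar\theta)/(\lambda-\bar\lambda)\in F_0^\times$, and let $p\mid N$. By \eqref{alpha}, $\delta^2=\alpha_0^2-N\alpha_1^2$ has valuation at most $1$ at $p$. So $R_{c,p}=R_{0,p}[\delta]$, and $m$ is a unit at $p$. Locally at $p$, the element $m\bar\lambda$ therefore generates $\overline\fN$. The difference $m\bar\lambda-\bar\theta$ lies in $F_0$ and in $\overline\fN$, so it is divisible by $NR_K=\fN\overline\fN$. Hence $\nu_p/m\bar\lambda$ is a unit congruent to $1$ modulo $\fN$. Moreover
\[
\chi_p(\bar\lambda)=(\lambda,-\lambda\bar\lambda)_{K_p}=(N,-N)_p=1 .
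\]
By Lemma \ref{conductor} and \eqref{proj} it follows that $\chi(\nu)=\prod_{p\mid N}(N,m)_p$.

Taking Artin conductors in \eqref{ind} gives
\[
N\cdot\Nm(\fd_{M/F})=\fd_{K/F_0}\,c^2N=(\theta-\bar\theta)^2NR_0,
\]
where $\fd$ denotes the relative discriminant and $\Nm=\Nm_{F/F_0}$. Now $\fd_{M/F}=4\alpha\,\mathfrak a^2$ for some fractional ideal $\mathfrak a$ of $F$, so $mR_0=\Nm(\mathfrak a)$. Hence $(N,m)_p=1$ at the primes $p\nmid N$, which are unramified in $F$. The symbol is also trivial at infinity, as $N$ is totally positive. Hilbert reciprocity gives $\chi(\nu)=1$.
\end{proof}

\begin{proposition}\label{dagger}
For every $\varphi\in\cE$ there is $x\in\hat K^\times$ with $\varphi^\dagger=x\star\varphi$ and $\chi(x)=1$.
\end{proposition}

\begin{proof}
Write $R_c=R_0[\theta]$, and translate $\theta$ so that the upper left entry of $\varphi(\theta)$ vanishes. Then $\fN_c=R_0N+R_0\theta$, and for some $a,b,d\in R_0$,
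\[
\varphi(\theta)=\begin{pmatrix}0&-d\\Na&b\end{pmatrix},\quad
\varphi^\dagger(\theta)=\begin{pmatrix}0&-a\\Nd&b\end{pmatrix},\quad
\theta+\bar\theta=b,\quad\theta\bar\theta=Nad .
\]
Optimality gives $(a,b,d)=R_0$. The discriminant $b^2-4Nad$ of $R_c$ has valuation at most $1$ at each $p\mid N$, so $(N,a,b)=(N,d,b)=R_0$.

Define $\iota\colon F_0^2\to K$ by $\iota(s,t)=s+t\theta/Na$. It turns $\varphi(k)$ into multiplication by $k$. Put $\Lambda=R_0\oplus NR_0$ and $\Lambda'=NR_0\oplus NR_0$. Writing $\langle\ \rangle$ for $R_0$-spans, we have
\[
\fb:=\iota(\Lambda)=\langle1,\theta/a\rangle,\qquad
\fN_c\fb=\langle N,\,N\theta/a,\,\theta,\,b\theta/a-Nd\rangle=\langle N,\theta/a\rangle=\iota(\Lambda').
\]
In particular $1$ generates $\fb/\fN_c\fb$. Define $\iota^\dagger$ and $\fb^\dagger$ in the same way from $\varphi^\dagger$, exchanging $a$ and $d$. Then
\begin{equation}\label{product}
\bar\theta\,\fb\,\fb^\dagger=\langle\bar\theta,Nd,Na,N\theta\rangle=\langle\bar\theta,N\rangle=\overline\fN_c .
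\end{equation}
So $\fb$ and $\fb^\dagger$ are invertible $R_c$-ideals. Choose id\`eles $y,y^\dagger$ generating them, with component $1$ at every $\p\mid\fN$. Set
\[
x=\bar\theta\,y^\dagger/y,\qquad
\gamma=\iota^{-1}\circ\bar\theta\circ\iota^\dagger=\begin{pmatrix}b&a\\-Na&0\end{pmatrix}.
\]
Then $\gamma^{-1}\varphi\gamma=\varphi^\dagger$, and $\det\gamma=Na^2$ is totally positive. The matrix
\[
\varphi(x)^{-1}\gamma=\iota^{-1}\circ(y/y^\dagger)\circ\iota^\dagger
\]
maps each of $\hat\Lambda$ and $\hat\Lambda'$ onto itself, and is the identity on their quotient. But $\cO$ is the ring of matrices preserving $\Lambda$ and $\Lambda'$, and $\eta$ is its action on $\Lambda/\Lambda'$. So \eqref{star} holds, and $\varphi^\dagger=x\star\varphi$. Finally $\chi(x)=\chi(\bar\theta yy^\dagger)$ since $\chi$ is quadratic, and this is $1$ by \eqref{product} and Lemma \ref{sign}.
\end{proof}

\subsection{The non-torsion criterion}

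\begin{theorem}\label{main}
Assume Conjecture \ref{conj} for $K/F_0$.
\begin{enumerate}
\item The point $P_M$ lies in $E(M)$, and has infinite order if and only if $L'(E/F,\chi_M,1)\ne0$.
\item Suppose that $L(E/F,s)$ has sign $+1$ and $L(E/M,s)$ has sign $-1$. Then $L'(E/M,1)\ne0$ if and only if $P_M$ has infinite order and $L(E/F,1)\neq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $Q=\pi(P)\in E(\cM)$. Then $P_M=Q+\overline Q$ is defined over $\cM\cap\R=M$. From here on we work modulo torsion.

By Lemma \ref{conductor} there is $u\in\hat R_c^\times$ with $\chi(u)=\psi_N\eta(\varphi_0(u))=-1$. By \eqref{star}, \eqref{diamond} and the reciprocity law, $\rec(u)$ sends $P_{\varphi_0}$ to $-P_{\varphi_0}$. Hence $P_\chi=P-\rec(u)P=2P$. By the definition of the restriction of scalars, $\pi$ maps $A(L)$ bijectively onto $E(F\otimes_{F_0}L)=E(\cM)$. So $Q\neq0$ if and only if $L'(f_0/K,\chi,1)\ne0$. By Lemma \ref{psi} and \eqref{ind},
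\[
L(f_0/K,\chi,s)=L(\rho\otimes\Ind\chi,s)=L(\rho\otimes\Ind\chi_M,s)=L(E/F,\chi_M,s).
\]

Let $S\subseteq\cE/\Gamma_\psi$ be the orbit of $\varphi_0$ under the kernel of $\chi$ in $\hat K^\times$. This kernel maps onto $\Gal(H/L)$. So by the reciprocity law $Q$ is a rational multiple of $\sum_{\varphi\in S}\pi(P_\varphi)$. By Proposition \ref{dagger} the involution $\dagger$ permutes $S$, and Lemma \ref{bar} gives $\overline Q=Q$. Thus $P_M=2Q$, which proves (1).

In (2), the factorization $L(E/M,s)=L(E/F,s)L(E/F,\chi_M,s)$ shows that the last factor has sign $-1$, and so vanishes at $s=1$. Hence $L'(E/M,1)=L(E/F,1)L'(E/F,\chi_M,1)$, and (2) follows from (1).
\end{proof}

\subsection{Comparison with the original argument}\label{sec:comparison}

The proof in \cite{GRZ} that $P$ has infinite order passes through six preliminary results, numbered 3.3 to 3.8. They use Faltings's theorem on endomorphisms, a determination of the central character of $\chi$, and a case analysis of split, inert and ramified primes. Here Lemmas \ref{psi} and \ref{conductor} take their place. We also use less of the conjecture: neither the reciprocity law at the infinite places nor the clause on automorphisms that move $K$ is needed.

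The passage from $P$ to $P_M$ is asserted at the end of the proof in \cite{GRZ}, and \S\ref{sec:conj} is our justification of it. It is not formal, and it depends on the choice made in \eqref{unif}. To see this, let $t\in\End_{F_0}(A)$ come from an isogeny $\mu\colon E'\to E$, and let $\sigma$ generate $\Gal(\cM/L)$. Then $\pi(tP)=\mu(\sigma Q)$. The commutator of $\sigma$ and complex conjugation generates $\Gal(\cM/FK)$, and so negates $Q$ modulo torsion. Hence complex conjugation negates $\sigma Q$, and $\pi(tP+\overline{tP})$ is torsion even when $tP$ has infinite order.

The criterion \eqref{exact} agrees with the expectation in \cite[\S3.2]{GRZ} that the height of $P_M$ is governed by $L'(E/F,\chi_M,1)$.

\subsection{An example}\label{sec:example}

This subsection is not used in the proof above. It shows that the hypotheses of Theorem \ref{main}(2) allow $L(E/F,1)=0$. Let $F_0=\Q(\sqrt{101})$, which has narrow class number $1$. Let $F=F_0(\sqrt{65})$ and $\varepsilon=8+\sqrt{65}$, a unit of norm $-1$ with $\varepsilon^2=16\varepsilon+1$. Consider
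\[
E\colon\ 5y^2=x(x+1)(x-16\varepsilon).
\]

\begin{proposition}
The curve $E/F$ satisfies the hypotheses of \S\ref{sec:curve}, and $L(E/F,s)$ has sign $+1$ and vanishes at $s=1$. There are infinitely many ATC extensions $M\subset\R$ of $F$ such that $L(E/M,s)$ has sign $-1$, the primes of $N$ split in $K$, and $L'(E/F,\chi_M,1)\ne0$.
\end{proposition}

\begin{proof}
One computes $j(E)=257^3$, which is not among the thirteen rational CM invariants. The map $(x,y)\mapsto(\varepsilon^2x+16\varepsilon,\varepsilon^3y)$ is an isomorphism $E'\to E$, and its composite with its conjugate is $-1$. So $B=\Res_{\Q(\sqrt{65})/\Q}E$ and $A=B_{F_0}$ both have endomorphism algebra $\Q(i)$. Abelian varieties of $\GL_2$-type over $\Q$ are modular \cite{Ri}, \cite{KW}, and we take for $f_0$ the base change of the newform of $B$.

The twist of $E$ by $5$ has the model $y^2+xy=x^3-4\varepsilon x^2-\varepsilon x$, of discriminant $\varepsilon^6$. Since $\sqrt5$ generates an unramified extension of $\Q(\sqrt{65})$, the curve $E$ has good reduction everywhere. So $A$ has conductor $\fd_{F/F_0}^2=(65)^2$, and $f_0$ has level $65$, the conductor of $\psi$. Good reduction also shows that the sign of $E$ over $F$, or over an ATC extension $M$, is $-1$ raised to the number of infinite places. This gives $+1$ over $F$ and $-1$ over $M$.

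The identity $(1+10\varepsilon)^2=1620\varepsilon+101$ shows that
\[
\Bigl(\frac{1620\,\varepsilon}{101},\ \frac{36\,\varepsilon(1+10\varepsilon)}{101\sqrt{101}}\Bigr)\in E(F)=B(F_0).
\]
This point lies in the kernel of reduction at a prime above $101$. That kernel is torsion-free, since the ramification index is $2<100$. So $B(F_0)$ is infinite. By Kato's theorem \cite[Cor.~14.3]{Ka}, a modular abelian variety over $\Q$ has finitely many points over any abelian number field over which its $L$-function is non-zero at $1$. Hence $L(E/F,1)=L(B/F_0,1)=0$.

Finally we use the theorem of Friedberg and Hoffstein \cite[Thm.~B]{FH}. It concerns the quadratic twists of a self-dual cuspidal representation of $\GL_2$ by the characters with prescribed components at a finite set of places. If all these twists have sign $-1$, then infinitely many have non-zero central derivative. Prescribe that the character be trivial at the place $F\subset\R$ and at the primes above $65$, and non-trivial at the other three real places. Every such character cuts out an ATC extension $M\subset\R$ for which the primes of $N$ split in $K$. All these twists have sign $-1$ by the above, so the theorem applies.
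\end{proof}

For these extensions $L'(E/M,1)=0$. Yet by Theorem \ref{main} the point $P_M$ has infinite order as soon as Conjecture \ref{conj} holds for $K/F_0$.

\end{document}
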